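\documentclass[11pt]{article}
\usepackage{amsmath,slashed}
\begin{document}

\title{Large magnetic moment of Dirac neutrinos without fine tuning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Radiative corrections to the neutrino mass are believed to limit the magnetic
moment of Dirac neutrinos to about $10^{-15}\mu_B$, so that an observed moment
would identify neutrinos as Majorana particles. Renormalizable models with exact
lepton number are constructed in which this limit is exceeded by three to four
orders of magnitude without fine tuning, although all new charged particles have
TeV masses. The induced neutrino mass first appears at two loops, where it is
finite and is obtained as a single positive integral. The cutoff of the usual
estimate is replaced there by the masses of weakly mixed neutral leptons. In an
explicit example $\mu_\nu=10^{-12}\mu_B$ induces a mass of 0.015 eV instead of
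300 eV. Finally, it is shown that in these models such a moment requires a
neutral lepton lighter than the $Z$ boson, however many are present.
\end{abstract}

\section{Introduction - magnetic moment as a test of the Majorana nature}

Oscillation experiments have established that at least one neutrino has a mass
of $\sqrt{\Delta m^2_{atm}}\simeq0.05$ eV or more. They leave open whether
neutrinos are Dirac or Majorana fermions. Observation of the $0\nu\beta\beta$
decay would decide in favor of the latter\cite{SV}, but the decay may be too
slow to be seen, and independent tests are therefore valuable.

One such test is the concluding result of the lectures by Vogel\cite{Vogel}.
If a Dirac magnetic moment $\mu_\nu$ is generated at a scale $\Lambda$,
electroweak loops convert it into a mass\cite{Bell05}
\begin{equation}
\delta m\sim\frac{\alpha}{16\pi}\,\frac{\Lambda^2}{m_e}\,\frac{\mu_\nu}{\mu_B}~.
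\label{old}
\end{equation}
For $\Lambda=1$ TeV and $\delta m\le0.3$ eV this gives $\mu_\nu\le10^{-15}\mu_B$.
The corresponding limits for Majorana neutrinos are far
weaker\cite{Davidson,Bell06}. A moment of $10^{-12}\mu_B$, near the present
sensitivity, would thus point to Majorana neutrinos.

Later work has reinforced this conclusion. Lindner, Radov\v{c}i\'c and
Welter\cite{Lindner} examined the known protective mechanisms, as well as light
millicharged particles, and found no viable natural model of an observable Dirac
moment. A proposal based on weak triplet fermions\cite{Thapa} was found to need
a delicate adjustment of parameters\cite{Fajfer}. Very recently Babu and
Kaladharan\cite{BK} obtained Majorana transition moments of $10^{-11}\mu_B$ from
a symmetry of gauge singlet neutrinos. They still quote $10^{-15}\mu_B$ as the
limit for Dirac neutrinos.

Below I show that Dirac neutrinos can have a natural moment as large as
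experiment permits. In the models considered, eq.(\ref{old}) is replaced at
leading order by
\begin{equation}
|\delta m|=\frac{3\alpha}{16\pi\cos^2\theta_W}\,
\frac{\Lambda_{\rm eff}^2}{m_e}\,\frac{|\mu_\nu|}{\mu_B}~,\qquad
\Lambda_{\rm eff}^2=u_0^2\int_0^\infty dt\,\frac{t\,F(t)}{t+M_Z^2}
\prod_{i=1}^n\frac{M_i^2}{t+M_i^2}~.
\label{main}
\end{equation}
Here $M_i$ are the masses of $n$ neutral Dirac leptons, $u_0\simeq1$ is the
active component of the light neutrino, and $0<F(t)\le1$ is a form factor given
in eq.(\ref{dF}). When the $M_i$ are small, so is $\Lambda_{\rm eff}$, even for
$\Lambda$ in the TeV range. This does not contradict the calculation of
Ref.\cite{Bell05}, where the right-handed neutrinos are the only new particles
below the weak scale. It shows that the conclusion depends on that assumption:
neutral leptons of 10--20 GeV with a squared mixing of $10^{-6}$ are enough to
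remove the limit.

I call a moment natural if $|\delta m|\le0.05$ eV, a stricter criterion than
that of Ref.\cite{Vogel}, and if the assumed relations among couplings follow
from symmetries whose breaking is included in $\delta m$.

Several ingredients are borrowed. An $SU(2)$ that allows a moment but forbids a
mass is due to Voloshin\cite{Voloshin}, and its realization with two charged
scalars to Barbieri and Mohapatra\cite{BM}. Georgi and Randall\cite{GR} used
charge conjugation for the same purpose. Light neutral fermions as a source of
the neutrino moment appear in Ref.\cite{Frere97}, and singlet dipoles transferred
by mixing in Refs.\cite{Aparici,Bertuzzo}. Chains of fields that soften
divergences are familiar from deconstruction\cite{ACG}. The closest work is
Ref.\cite{BK}, where the $SU(2)$ acts on two singlets of an inverse seesaw, with
the same charged fields and Yukawa structure as here. What is new is the
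conservation of lepton number, achieved by putting the right-handed component of
a light neutrino into the doublet, and the derivation and consequences of
eq.(\ref{main}).

\section{Mechanism of the mass suppression}

I write all fermions as left-handed two-component fields. Let $L_\alpha$ be the
doublet containing any one combination $\nu_\alpha$ of the active neutrinos, and
let $\nu^c$ be the conjugate of one of the three right-handed neutrinos. The
additional fields are $n$ pairs of gauge singlets $S_j,S_j^c$, with
$N\equiv S_n$, a pair of weak singlet fermions $E,E^c$ of hypercharge $-1,+1$,
and two weak singlet scalars $\phi_1,\phi_2$ of hypercharge $+1$. Their
interactions are
\begin{align}
-{\cal L}={}&y\,(L_\alpha H)S_1^c+\sum_{j=1}^n b_jS_jS_j^c
+\sum_{j=2}^n a_jS_{j-1}S_j^c+\Lambda EE^c\nonumber\\
&+f\,(N\phi_1+\nu^c\phi_2)E+f\,(N\phi_2^*-\nu^c\phi_1^*)E^c+{\rm h.c.}
\label{lag}
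\end{align}
All parameters are taken real and positive. The scalar potential depends only on
$H^\dagger H$ and $|\phi_1|^2+|\phi_2|^2$, and the $\phi_a$ have no vacuum
value. To shorten the formulas I set their common mass equal to $\Lambda$.
With $a_1=yv/\sqrt2$ and $S_0\equiv\nu_\alpha$, the neutral mass terms form a
chain leading from $\nu_\alpha$ to $N$,
\begin{equation}
\sum_{j=1}^n(a_jS_{j-1}+b_jS_j)\,S_j^c\equiv S^c{\cal M}S~.
\label{chain}
\end{equation}

Three symmetries are relevant.
\begin{itemize}
\item {\em Lepton number} is exact. It is $+1$ for $S_j$ and $E$, $-1$ for
$S_j^c$, $E^c$ and $\nu^c$, $-2$ for $\phi_1$ and $0$ for $\phi_2$. Majorana
masses and the $0\nu\beta\beta$ decay are forbidden.

\item A {\em global $SU(2)$} acts on $(N,\nu^c)$ as a doublet and on
$(\phi_1,\phi_2)$ as an antidoublet. Unlike Voloshin's original symmetry it
commutes with the gauge group. Only the mass $b_n$ breaks it.

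\item A {\em charge conjugation of the new sector} acts as
\begin{equation}
E\leftrightarrow E^c~,\qquad\phi_1\leftrightarrow\phi_2^*~,\qquad
\nu^c\to-\nu^c~,
\label{C}
\end{equation}
with all other fields fixed. It interchanges the two terms in the second line of
eq.(\ref{lag}), and is the reason why their coefficients are equal. If the
hypercharges of $E,E^c,\phi_a$ are multiplied by a formal parameter $\epsilon$,
its only effect on the full Lagrangian is $\epsilon\to-\epsilon$. It is thus
violated only because the hypercharge boson $B$ also couples to ordinary matter.
\end{itemize}

Two selection rules follow, valid to all orders of perturbation theory.

(i) A mass term $N\nu^c$ belongs to an $SU(2)$ triplet, so its coefficient
contains $b_n^2$. A term $S_j\nu^c$ with $j<n$ vanishes if any link of the chain
between $S_j$ and $N$ is removed. Indeed, the diagonal $SU(2)$ generator,
extended to the singlets on the $N$ side of the missing link, is then conserved,
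and $\nu^c$ carries this charge while $S_j$ does not. Phase rotations of the
individual singlets protect the form of the chain in the same way.

(ii) An amplitude with one external $\nu^c$ and no external $E$ or $\phi$ is odd
in $\epsilon$. A dipole meets this condition by means of its external photon. A
mass term can meet it only if an internal $\gamma$ or $Z$ line has one end on a
new charged particle and the other end on a Standard Model field.

Two small terms complete the model. Ordinary Dirac Yukawa couplings
$Y\sim10^{-13}$ of the three right-handed neutrinos provide arbitrary light
masses and mixing angles. A coupling $\lambda L H^\dagger E^c$, with
$\lambda\sim10^{-5}$, lets the charged particles decay. Both conserve lepton
number. Corrections involving $Y$ are proportional to the neutrino masses
themselves. The coupling $\lambda$ respects rule (i) and enters $\delta m$ only
as $|\lambda|^2$, because it alone changes the net number of new charged
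particles. I neglect both terms in the loops.

\section{Relation between the magnetic moment and the mass}

The matrix $K={\cal M}^T{\cal M}$ has dimension $n+1$ and rank $n$. Its nonzero
eigenvalues $M_1^2\le\dots\le M_n^2$ are the squared masses of the heavy Dirac
leptons. Its normalized null vector $u$, with
\begin{equation}
u_j=-\frac{a_j}{b_j}\,u_{j-1}~,\qquad\theta^2\equiv1-u_0^2~,
\label{null}
\end{equation}
describes the light left-handed neutrino, and $\theta$ is its total mixing with
the singlets. For the loops I use four-component notation, with $\nu_R$ the
conjugate of $\nu^c$, and $D_\mu=\partial_\mu+ig'Y_WB_\mu+\dots$ for a field of
hypercharge $Y_W$. Chiral projectors are left implicit.

{\em The dipole vertex ---} Consider an incoming $N$ of momentum $k$ that emits
a $B$ of momentum $k$ and becomes a $\nu_R$ of zero momentum. There are two
loops, one with $\phi_2$ and one with $\phi_1$. By eq.(\ref{lag}) they have
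opposite products of Yukawa couplings and opposite circulating charges. They
cancel without the $B$ line and are equal with it.

In the $\phi_2$ loop, emission from the fermion gives
\begin{equation}
-g'f^2\Lambda\int\frac{d^4\ell}{(2\pi)^4}\,
\frac{(2\ell+k)^\mu-i\sigma^{\mu\nu}k_\nu}
{(\ell^2-\Lambda^2)^2\,[(\ell+k)^2-\Lambda^2]}~.
\end{equation}
The numerator comes from the chirality-flipping part of
$(\slashed\ell+\Lambda)\gamma^\mu(\slashed\ell+\slashed k+\Lambda)$. Emission
from the scalar has the same denominator and the numerator $-(2\ell+k)^\mu$, so
only the $\sigma^{\mu\nu}$ term survives. With $t=-k^2$ the remaining scalar
integral is
\[
-\frac{i}{16\pi^2}\int_0^1\frac{(1-x)\,dx}{\Lambda^2+x(1-x)t}~,
\]
where the factor $1-x$ in the numerator may be replaced by $1/2$. The sum of the
two loops is therefore the vertex $-d\,F(t)\,\sigma^{\mu\nu}k_\nu$, with
\begin{equation}
d=-\frac{g'f^2}{16\pi^2\Lambda}~,\qquad
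F(t)=\int_0^1\frac{\Lambda^2\,dx}{\Lambda^2+x(1-x)t}~.
\label{dF}
\end{equation}
Unequal scalar and fermion masses would change $d$ and $F$, but not the
cancellation of the two loops without the $B$ line.

At small momenta this vertex is the operator
$-\frac12d\,\bar\nu_R\sigma^{\mu\nu}N_LB_{\mu\nu}$. Projecting $N$ on the light
neutrino and $B$ on the photon gives $\mu_\nu=d\,u_n\cos\theta_W$, i.e.,
\begin{equation}
\frac{|\mu_\nu|}{\mu_B}=\frac{m_ef^2|u_n|}{8\pi^2\Lambda}
=6.5\times10^{-9}\,f^2|u_n|\,\frac{1~{\rm TeV}}{\Lambda}~.
\label{mu}
\end{equation}

{\em The graphs that give a mass ---} Take a one-particle irreducible graph with
at most two loops that connects the light neutrino to $\nu_R$. It contains a
closed loop of the new charged particles, since $\nu_R$ couples to nothing else.
By rule (ii), a $\gamma$ or $Z$ line runs from that loop to a Standard Model
vertex. Irreducibility requires this line to lie on a second loop, so there is no
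one-loop mass.

Now shrink the charged loop to a point. What remains is a one-loop graph with two
external legs, and the $\nu_R$ leg is attached to the shrunken loop. The Standard
Model vertex has at least three legs, only two of which lie on the remaining
loop. The third must be the external light neutrino. The vertex is consequently
the $Z\bar\nu_\alpha\nu_\alpha$ coupling.

The complete two-loop mass thus has one source. The neutrino emits a $Z$,
propagates from $S_0$ to $S_n=N$, and reabsorbs the $Z$ at the vertex
(\ref{dF}). That vertex is transverse, so the result does not depend on the
gauge parameter in the $Z$ propagator.

{\em The second loop ---} Since $B=\cos\theta_WA-\sin\theta_WZ$, one has at zero
external momentum
\begin{align}
-i\,\delta m=\int\frac{d^4k}{(2\pi)^4}\,
&\big[\sin\theta_W\,d\,F\,\sigma^{\mu\nu}k_\nu\big]\;
i\slashed k\,\big[(k^2-K)^{-1}\big]_{n0}\nonumber\\
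&\times\Big[\frac{-ig\,u_0}{2\cos\theta_W}\gamma_\mu\Big]\,
\frac{-i}{k^2-M_Z^2}~.
\end{align}
The identity $\sigma^{\mu\nu}k_\nu\slashed k\gamma_\mu=3ik^2$ and a Wick
rotation lead to
\begin{equation}
\delta m=\frac{3g'd\,u_0}{32\pi^2}\int_0^\infty dt\,
\frac{t^2F(t)\,G(t)}{t+M_Z^2}~,\qquad
G(t)=\big[(t+K)^{-1}\big]_{n0}~.
\label{dm}
\end{equation}
In terms of the normalized heavy eigenvectors $U_{ji}$ of $K$,
\begin{equation}
G(t)=\frac{u_nu_0}{t}+\sum_{i=1}^n\frac{U_{ni}U_{0i}}{t+M_i^2}~.
\label{spectral}
\end{equation}

Suppose that only the first term, the light neutrino, is kept, and $F$ is
replaced by a cutoff at $t=\Lambda^2$. The integral in eq.(\ref{dm}) is then
proportional to $\Lambda^2-M_Z^2\ln(\Lambda^2/M_Z^2)$. These are the quadratic
and logarithmic effects identified in Ref.\cite{Bell05}. However, the residues
in eq.(\ref{spectral}) add up to zero by orthogonality. The heavy leptons
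therefore cancel the light one at large $t$ for all values of the parameters, as
in the GIM mechanism\cite{GIM}.

The sum can be done exactly. The matrix $K$ is tridiagonal, with
$K_{j-1,j}=a_jb_j$. The cofactor of a corner element of $t+K$ is hence
$(-1)^n\prod_ja_jb_j$, independent of $t$, while
$\det(t+K)=t\prod_i(t+M_i^2)$. Fixing the constant by the residue at $t=0$,
\begin{equation}
t\,G(t)=u_nu_0\,P(t)~,\qquad P(t)=\prod_{i=1}^n\frac{M_i^2}{t+M_i^2}~.
\label{P}
\end{equation}
Inserting this into eq.(\ref{dm}), and using $d\,u_n=\mu_\nu/\cos\theta_W$,
$g'=e/\cos\theta_W$ and $\mu_B=e/2m_e$, one arrives at eq.(\ref{main}). The
integral converges for every $n\ge1$, because $F(t)$ falls like $(\ln t)/t$. Its
integrand is positive, so a small result cannot come from an accidental
cancellation.

\section{Natural range of the magnetic moment}

With $\alpha=1/137$ and $\cos^2\theta_W=0.77$, eq.(\ref{main}) reads
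\begin{equation}
|\delta m|=1.1\times10^{-3}~{\rm eV}\;\frac{|\mu_\nu|}{10^{-12}\mu_B}\;
\frac{\Lambda_{\rm eff}^2}{{\rm GeV}^2}~,
\end{equation}
and the condition $|\delta m|\le0.05$ eV becomes
\begin{equation}
|\mu_\nu|\le4.5\times10^{-11}\mu_B\;\frac{{\rm GeV}^2}{\Lambda_{\rm eff}^2}~.
\label{bound}
\end{equation}
I illustrate this by the two shortest chains, with $u_0\simeq1$, and then turn
to the general case.

{\em One heavy lepton ---} For $M_1\ll M_Z\ll\Lambda$ the integral over $t$ at
fixed $x$ gives $M_1^2\ln[\Lambda^2/x(1-x)M_Z^2]$, so that
\begin{equation}
\Lambda_{\rm eff}^2\simeq M_1^2\Big(\ln\frac{\Lambda^2}{M_Z^2}+2\Big)~.
\label{n1}
\end{equation}
For $M_1=M_Z$ the constant 2 is replaced by 1. The quadratic dependence on
$\Lambda$ has become logarithmic.

{\em Two heavy leptons ---} The integral now converges without the form factor.
Using $F\le1$ and partial fractions,
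\begin{equation}
\Lambda_{\rm eff}^2\le M_1^2M_2^2\,\frac{h(M_2^2)-h(M_1^2)}{M_2^2-M_1^2}~,\qquad
h(w)=\frac{w\ln(M_Z^2/w)}{M_Z^2-w}~.
\label{n2}
\end{equation}
This bound is independent of $\Lambda$, and is nearly saturated when $\Lambda$
is much larger than the other masses. For light leptons it is smaller than
eq.(\ref{n1}) by a further factor of order $M_2^2/M_Z^2$.

Some values are collected in Table \ref{tab}. The first row recovers the
familiar $10^{-15}\mu_B$ when the neutral lepton is at the weak scale. In the
last row the neutrino mass is less restrictive than the laboratory limit.

\begin{table}[ht]
\centering
\caption{Largest natural moment of a Dirac neutrino, from
eqs.(\ref{bound})--(\ref{n2}) with $\Lambda=1$ TeV.}
\label{tab}
\medskip
\begin{tabular}{|c|c|c|c|}
\hline
$n$ & $M_i$ (GeV) & $\Lambda_{\rm eff}^2$ (GeV$^2$) & $|\mu_\nu|/\mu_B$\\
\hline
1 & $M_Z$  & $4.8\times10^4$ & $9\times10^{-16}$\\
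1 & 10     & $7\times10^2$   & $7\times10^{-14}$\\
1 & 2.5    & 42              & $1.1\times10^{-12}$\\
2 & 10, 20 & 13              & $3.4\times10^{-12}$\\
2 & 5, 10  & 1.2             & $3.7\times10^{-11}$\\
\hline
\end{tabular}
\end{table}

{\em Any number of heavy leptons ---} Each added lepton reduces $P(t)$, so one
might hope to move all of them above the weak scale by taking $n$ large. This
fails, because a longer chain also transmits less of the dipole.

To see it, define $\sigma=\sum_iM_i^{-2}$ and $R=\theta/|u_0u_n|$, and evaluate
eqs.(\ref{spectral}) and (\ref{P}) at $t=-sM_1^2$ with $0<s<1$. There
$|t/(t+M_i^2)|\le s/(1-s)$, and the Cauchy--Schwarz inequality gives
$\sum_i|U_{ni}U_{0i}|\le\theta$. Hence $P(-sM_1^2)\le1+sR/(1-s)$. On the other
hand, $(1-w)^{-1}\ge e^w$ for $0\le w<1$, so that
$P(-sM_1^2)\ge e^{sM_1^2\sigma}$. Together,
\begin{equation}
\sigma\le\frac1\tau\equiv\frac{1}{sM_1^2}\ln\Big(1+\frac{sR}{1-s}\Big)~.
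\end{equation}
For positive $t$ one then has $P(t)\ge e^{-\sigma t}\ge e^{-t/\tau}$. The
function $F(t)/(t+M_Z^2)$ is convex, being a product of positive, decreasing,
convex functions. Jensen's inequality with the weight $te^{-t/\tau}$, whose
integral is $\tau^2$ and whose mean is $2\tau$, yields for every $n$
\begin{equation}
\Lambda_{\rm eff}^2\ge u_0^2\,\frac{\tau^2F(2\tau)}{M_Z^2+2\tau}~.
\label{lower}
\end{equation}
The same argument applies with any smaller value of $\tau$.

Let $|\mu_\nu|\ge10^{-12}\mu_B$, $f\le1$, $\Lambda\ge1$ TeV and $\theta\le0.1$.
Then eq.(\ref{mu}) gives $R<660$, and with $s=0.9$ one may take
$\tau=M_1^2/9.7$. For $M_1\ge81$ GeV eq.(\ref{lower}) gives
$\Lambda_{\rm eff}^2>46$ GeV$^2$, in conflict with eq.(\ref{bound}).

The conclusions for this class of models are therefore:
\begin{enumerate}
\item A Dirac moment of $10^{-12}\mu_B$ is natural with one neutral lepton below
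about 2.5 GeV, or with two below about 20 GeV.
\item With two leptons of 5 and 10 GeV the natural range extends beyond
$10^{-11}\mu_B$.
\item For any $n$, and parameters in the stated ranges, a natural moment of
$10^{-12}\mu_B$ requires $M_1<81$ GeV. The lightest neutral lepton can then be
produced in $Z$ decays.
\end{enumerate}

\section{An explicit example and its experimental status}

Take $n=2$, $\nu_\alpha=\nu_\tau$, $\Lambda=1$ TeV, $f=0.5$ and
\begin{equation}
a_1=12.4~{\rm MeV}~,\qquad a_2=10~{\rm GeV}~,\qquad b_1=b_2=10\sqrt2~{\rm GeV}~.
\end{equation}
Then $M_1=10$ GeV, $M_2=20$ GeV, $u_2=6.2\times10^{-4}$ and
$\theta^2=1.2\times10^{-6}$. Eqs.(\ref{mu}) and (\ref{main}) give
\begin{equation}
|\mu_\nu|=1.0\times10^{-12}\mu_B~,\qquad|\delta m|=0.015~{\rm eV}~.
\end{equation}
For the same $\mu_\nu$ and $\Lambda$, eq.(\ref{old}) gives about 300 eV.

{\em Higher orders ---} I have not calculated the terms beyond two loops, but
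the selection rules allow one to estimate them. If the external light neutrino
enters at a Standard Model vertex or at the vertex $y$, the fermion line must
cross the whole chain inside the graph. Such graphs carry the same masses as
eq.(\ref{dm}), with additional loop factors.

If it enters through its $N$ component, rule (i) sets the scale
$\mu_\nu b_2^2/e\simeq200$ eV. Without the symmetry (\ref{C}) this would be
multiplied only by $f^2/16\pi^2$, giving a few tenths of an eV. Rule (ii)
demands in addition either a closed Standard Model loop or mixing of an internal
$N$ with $\nu_\alpha$. The total suppression is then of order $(16\pi^2)^{-3}$
or $\theta^2(16\pi^2)^{-2}$, which leaves less than about $10^{-4}$ eV. This
estimate includes the induced splitting of the two scalars and of the two
couplings $f$.

{\em Limits on the moment ---} The example lies below the XENONnT limit of about
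$6\times10^{-12}\mu_B$\cite{XENON} and the red giant limit
$1.2\times10^{-12}\mu_B$\cite{Capozzi}. A recent analysis of SN 1987A gives
$4.8\times10^{-13}\mu_B$ for a Dirac electron neutrino\cite{Fiorillo}. That
argument relies on the diagonal moments in the mass basis, which here depend on
the free couplings $Y$. With $f=0.3$ the moment is $3.6\times10^{-13}\mu_B$,
below this number as well, and $|\delta m|=0.005$ eV.

In the other direction, halve $a_2,b_1,b_2$ and take $f=1$, $u_2=10^{-3}$. Then
$|\mu_\nu|=6.5\times10^{-12}\mu_B$ with $|\delta m|=0.009$ eV. Such a moment is
disfavored by astrophysics, but not by the neutrino mass.

{\em Accelerators ---} The charged singlets at 1 TeV are well above the limits of
a few hundred GeV collected in Ref.\cite{BK}. The neutral leptons decay mainly to
$\nu_R\gamma$, with width $(d\cos\theta_W)^2U_{2i}^2M_i^3/16\pi$. For the
lighter one $U_{21}^2=2/3$, and the lifetime is $2\times10^{-13}$ s.

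They are produced in $Z$ decays with the branching ratio
$2\theta^2B(Z\to\nu_\tau\bar\nu_\tau)\simeq1.5\times10^{-7}$. The signature is a
single photon with missing energy, for which the LEP limits are
$(2-8)\times10^{-6}$ (see Ref.\cite{Aparici}). The mixing is also below the
DELPHI limit on $\theta^2$, about $2\times10^{-5}$ for weakly decaying neutral
leptons\cite{DELPHI}. A sample of $10^{12}$ $Z$ bosons would contain about
$10^5$ such decays.

{\em Cosmology ---} The heavy leptons decay long before nucleosynthesis. One
right-handed neutrino, however, is kept in equilibrium by their inverse decays.
Comparing that rate with the expansion rate suggests decoupling near
$T\sim M_1/20\sim0.5$ GeV, where the plasma has about 60 degrees of freedom.
Hence $\Delta N_{\rm eff}\sim(10.75/60)^{4/3}\simeq0.1$, or less if the
reheating temperature was lower. This is only an estimate, and it is close to
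the sensitivity of current analyses\cite{Yeh}. A Boltzmann calculation, not
attempted here, is needed for a firm comparison.

\section{Summary}

I have shown that Dirac neutrinos can have a magnetic moment of
$10^{-12}\mu_B$, and even one at the present laboratory limit, without fine
tuning of their mass. The moment is generated among gauge singlets, where the
protecting $SU(2)$ is respected by the gauge interactions, and reaches the active
neutrinos by mixing. The electroweak loop responsible for the limit
$10^{-15}\mu_B$ is still present, but it is cut off at the masses of the neutral
leptons. Its value, complete at two loops, is given by eq.(\ref{main}).

A discovery of $\mu_\nu$ near the present limits would therefore not by itself
indicate that neutrinos are Majorana particles, or that lepton number is
violated. That inference requires, in addition, that light neutral leptons of
the kind described here be excluded. In these models, for the parameter ranges
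stated, at least one of them is lighter than the $Z$, so the alternative can be
tested. I have not shown that this mass limit extends to all theories of Dirac
neutrinos.

\end{document}
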